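# A short proof of the $p$-converse theorem for CM elliptic curves at the ramified prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ have complex multiplication by $\mathcal O_K$, and let $p$ be the prime ramified in $K$. We give a short proof that if the $p^\infty$-Selmer group of $E$ has corank $r\le 1$, then $E$ has analytic rank $r$. The proof compares two Heegner points that lie on the same auxiliary elliptic curve, over a ring class field of inert prime conductor. It uses no $p$-adic $L$-function and no $p$-adic Waldspurger formula, and $p=2,3$ need no separate treatment.

## 1. Introduction

Write $r_p(E)=\operatorname{corank}_{\mathbb Z_p}\mathrm{Sel}_{p^\infty}(E/\mathbb Q)$.

**Theorem 1.** *Let $E/\mathbb Q$ be an elliptic curve with complex multiplication by the ring of integers of an imaginary quadratic field $K$, and let $p$ be the prime ramified in $K$. If $r_p(E)=r\in\{0,1\}$, then $\operatorname{ord}_{s=1}L(E,s)=r$.*

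By Gross–Zagier and Kolyvagin [GZ, Ko], $E(\mathbb Q)$ then has rank $r$ and Ш$(E/\mathbb Q)$ is finite. This is the main theorem of Kriz [Kr]. He deduces from it Sylvester's conjecture and, using work of Smith, Goldfeld's conjecture for the congruent number curves.

### Previous work

For $r=0$, the converse for CM curves is due to Rubin [Ru] when $p\nmid\#\mathcal O_K^\times$. Burungale and Tian [BT2] gave a short proof for all $p$.

The difficulty lies in the case $r=1$. At good ordinary $p>3$ it was proved in [BT1]. At the ramified prime there are three earlier approaches.

* Kriz [Kr] constructs $p$-adic $L$-functions and proves a $p$-adic Waldspurger formula, using period sheaves on Shimura curves of infinite level.
* Fan and Wan [FW] treat self-dual CM characters at every $p$. They use $p$-adic iteration of the Gauss–Manin connection, a $p$-adic Waldspurger formula, families of Heegner classes and a signed local Iwasawa theory.
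* OpenAI [OA] has announced the converse for all elliptic curves over $\mathbb Q$ and all $p$. For odd $p$ the argument, expounded in [BT4], uses congruences between theta lifts and cusp forms on $U(3,1)$. The prime $2$ is treated by a different method.

Sylvester's conjecture itself has also been proved directly, by Yin and by Burungale–Tian; see [BT3].

### What is new

The contribution of this paper is the proof for $r=1$. Apart from standard facts on Galois cohomology, abelian varieties and Shimura curves, it uses the following published results:

* the main conjecture for elliptic units with $p$ inverted, and their explicit reciprocity law (Theorem 3.1);
* the Ferrero–Washington theorem;
* the Gross–Zagier formula of Yuan–Zhang–Zhang (Theorem 5.1);
* the Gross–Zagier–Kolyvagin theorem;
* the existence of quadratic twists of analytic ranks $0$ and $1$ [BFH].

The first four are also inputs to [Kr], where Rohrlich's nonvanishing theorem and tables of curves take the place of the fifth. None of the constructions listed under the three approaches above is needed. Neither is the $p$-parity theorem.

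Here is the argument. Take a cyclic ring class field $F/K$ of degree $p^n$ and inert prime conductor $\ell$, with group $G$. The twisted central values of $E$ form an element $\Theta$ of the group ring of $G$. If $r_p(E)=1$, the main conjecture shows that the derivative $\partial\Theta$, defined modulo $p^n$, has bounded valuation as $n\to\infty$ (§4).

Now fix quadratic twists $E_0$ and $E_2$ of $E_1=E$, of analytic ranks $0$ and $1$. Each pair $(E_i,E_0)$ has Heegner points, and the point of conductor $1$ lies on $E_i$. Twisting by a nontrivial character of $G$ reverses the sign of each curve. As a result, the points $y_1,y_2$ of conductor $\ell$ *both lie on $E_0$* (§5).

They are proportional: $gy_1=hy_2$, with $g,h$ in the group ring and $g(1)$ of bounded valuation. Taking Néron–Tate heights gives an exact identity
$$|g|^2\,\Theta_1=\mathrm{const}\cdot|h|^2\,\Theta_2 .$$
If $L'(E,1)=0$, reduction modulo $\ell$ shows that $h(1)$ is almost divisible by $p^n$. Then so is $\partial\Theta_1$, a contradiction (§6).

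### Credit

Auxiliary Rankin pairs for CM curves come from [BDP, BT1]. Comparison with a curve or character of known rank appears in $p$-adic form in [Kr, FW]. First-order deformation along tame ring class characters that are trivial at $p$ is a main idea of [OA], where the auxiliary primes are split; see also [BT3, BT4].

Section 4 is in the spirit of Mazur–Tate [MT] and Kurihara [Ku], and it uses minors over self-injective rings as in [BS]. The use of $\mu=0$ in §3 follows [BG, JLK], and the appendix of [Kr] also appeals to Ferrero–Washington. The choice of $\ell$ and the congruence modulo $\ell$ are Kolyvagin's [Ko, Gr]. The resulting link between a Heegner point modulo $\ell$ and central values is a form of Jochnowitz congruence [BD].

## 2. Notation and auxiliary fields

The field $K\subset\overline{\mathbb Q}\subset\mathbb C$ has class number one. Let $\eta$ be its quadratic character and $\mathfrak p$ its prime above $p$. Put $\mathcal O=\mathcal O_K\otimes\mathbb Z_p$, a discrete valuation ring with uniformizer $\varpi$ and residue field $\mathbb F_p$. Fix an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$, and let $v_p$ be the resulting valuation on $\mathbb C$, with $v_p(p)=1$. Frobenius elements are arithmetic.

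A *CM curve* is an elliptic curve $E/\mathbb Q$ with $\operatorname{End}_K E\cong\mathcal O_K$. We normalize the action by $[a]^*\omega=\bar a\omega$, so that $T=T_pE$ is $H^1_{\text{ét}}(E_{\overline K},\mathbb Z_p(1))$ with its usual $\mathcal O$-structure. Put $V=T\otimes\mathbb Q_p$.

Let $\psi$ be the Hecke character, of conductor $\mathfrak f$, such that $\mathrm{Fr}_v$ acts on $T$ by $\psi(v)$. Then
$$L(E,s)=L(\psi,s),\qquad \psi(\bar v)=\overline{\psi(v)},\qquad \psi(m\mathcal O_K)=\eta(m)m$$
for positive integers $m$ prime to $\mathfrak f$. In particular $\mathfrak p\mid\mathfrak f$. Complex conjugation acts semilinearly on the Bloch–Kato Selmer group $H^1_f(K,V)$, so
$$\dim_{K_{\mathfrak p}}H^1_f(K,V)=r_p(E).\tag{2.1}$$

Throughout, $N$ is a positive integer divisible by $2\operatorname{disc}K$ and by the conductors of the curves under consideration.

**Definition.** Let $\ell$ be a prime and $n\ge1$. The pair $(\ell,n)$ is *admissible* if $\ell\equiv-1\pmod{Np^n}$ and every unit of $\mathcal O_K[1/N]$ is a $p^n$-th power modulo $\ell\mathcal O_K$.

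Such an $\ell$ is inert in $K$. Let $G$ be the quotient of $(\mathcal O_K/\ell)^\times$ of order $p^n$. The units of $\mathcal O_K[1/N]$ and the subgroup $\mathbb F_\ell^\times$ map trivially to $G$. Since $K$ has class number one, class field theory gives an extension $F/K$ with group $G$ such that:

* $F/K$ is totally ramified at $\ell$ and unramified elsewhere;
* all primes dividing $N$ split completely in $F/K$;
* the characters of $G$ are trivial on $\mathbb A_{\mathbb Q}^\times$.

We call $F$ an *admissible field*.

For $g=\sum a_\sigma\sigma\in\mathbb C[G]$ and a character $\nu$ of $G$, put $g(\nu)=\sum a_\sigma\nu(\sigma)$. Fix a generator $\sigma$ of $G$ and define
$$\partial:\overline{\mathbb Z}_p[G]\to\overline{\mathbb Z}_p/p^n,\qquad \sum a_i\sigma^i\mapsto\sum i\,a_i .$$
Then $\partial(gh)=g(1)\,\partial h+h(1)\,\partial g$.

A tilde denotes reduction at a prime above $\ell$. Since $\psi(\ell)=-\ell$, we have
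$$\tilde E(\mathbb F_{\ell^2})=\tilde E[\ell+1]\cong\mathcal O_K/(\ell+1),$$
and $G_{K_\ell}$ acts trivially on $E[p^n]$. The Kummer map and evaluation at Frobenius give isomorphisms
$$\tilde E(\mathbb F_{\ell^2})/p^n\cong H^1_{\rm ur}(K_\ell,E[p^n])\cong E[p^n]\cong\mathcal O/p^n.\tag{2.2}$$

We will use sequences of admissible pairs with $n\to\infty$. The word *bounded* and the symbols $O(1)$, $\ll$, $\asymp$ refer to constants that do not depend on the member of the sequence.

**Lemma 2.1.** *For $\nu\ne1$, the function $L(\psi\nu,s)$ is self-dual with sign $-w(E)$, where $w(E)$ is the sign of $L(E,s)$.*

*Proof.* Conjugating ideals gives $L(\psi\nu,s)=L(\overline{\psi\nu},s)$. The conductors $\mathfrak f$ and $\ell$ are coprime, so
$$w(\psi\nu)=w(\psi)\,w(\nu)\,\nu(\mathfrak f)\,\psi(\ell)/\ell .$$
Here $w(\nu)=1$ because $\operatorname{Ind}_K^{\mathbb Q}\nu$ is orthogonal [FQ]. Also $\nu(\mathfrak f)=1$ and $\psi(\ell)=-\ell$. ∎

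Let $s\in\varprojlim_m\mathrm{Sel}_{p^m}(E/\mathbb Q)\subset H^1(\mathbb Q,T)$. A sequence of admissible pairs *detects* $s$ if the localization of $s\bmod p^n$ at $\ell$ generates an $\mathcal O$-submodule of bounded index in (2.2).

**Lemma 2.2.** *Let $s_1,s_2$ be such classes, of infinite order, for CM curves $E_1,E_2$. There is a sequence of admissible pairs $(\ell_n,n)_{n\ge1}$ that detects both.*

*Proof.* Put $V_i=V_pE_i$ and $\mathcal L_0=K(E_1[p^\infty],E_2[p^\infty],\mu_{Np^\infty})$. Let $\mathcal L$ be obtained from $\mathcal L_0$ by adjoining all $p$-power roots of units of $\mathcal O_K[1/N]$. It is Galois over $\mathbb Q$.

The group $\mathrm{Gal}(\mathcal L_0/K)$ is abelian and acts on $V_i$ by a nontrivial character, so $H^1(\mathcal L_0/K,V_i)=0$. The group $G_K$ acts on $\mathrm{Gal}(\mathcal L/\mathcal L_0)$ by the cyclotomic character, so the latter has no nonzero equivariant map to $V_i$. Hence $H^1(\mathcal L/K,V_i)=0$.

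Thus $s_i$ restricts to a nonzero $G_{\mathbb Q}$-equivariant homomorphism $G_{\mathcal L}\to T_pE_i$. Its image spans $V_i$, which is irreducible. Let $\tau$ be complex conjugation. Then $(1+\tau)s_i$ is nonzero on $G_{\mathcal L}$. A group is not the union of two proper subgroups, so some $\gamma\in G_{\mathcal L}$ satisfies
$$s_i\big((\tau\gamma)^2\big)=(1+\tau)s_i(\gamma)\ne0\qquad(i=1,2).$$

Take a finite Galois extension of $\mathbb Q$ that contains $K$, $\mu_{Np^n}$, the $E_i[p^n]$ and the $p^n$-th roots of the units of $\mathcal O_K[1/N]$, and through which both cocycles $s_i\bmod p^n$ factor. By Chebotarev's theorem, some $\ell_n\nmid N$ has Frobenius $\tau\gamma$ in this extension. Then $(\ell_n,n)$ is admissible. The localization of $s_i$ in (2.2) is the reduction of the fixed nonzero vector $(1+\tau)s_i(\gamma)$. ∎

## 3. Elliptic units and the case $r=0$

Fix a CM curve $E$ and a prime $\mathfrak a\nmid6\mathfrak f$ of $K$, and assume $\mathfrak a\mid N$. Let $F$ be admissible and let $\Sigma$ be the set of primes dividing $\mathfrak f\ell$. In this section we also allow $F=K$, in which case $G=1$ and $\ell$ is omitted.

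Write $H^i(-)$ for the continuous cohomology of the Galois group $G_\Sigma$ of the maximal extension of $K$ unramified outside $\Sigma$. Write $L_\Sigma$ for an $L$-function with the Euler factors at $\Sigma$ removed. Thus $L_\Sigma(\psi\nu,1)=L(\psi\nu,1)$ for $\nu\neq1$, and $L_\Sigma(\psi,1)$ is a nonzero multiple of $L(E,1)$.

A suitable multiple of the dual exponential is a surjection
$$e:H^1(K_{\mathfrak p},T)\to\mathcal O$$
whose kernel is the Kummer image of $E(K_{\mathfrak p})$ [BK, §3]. Put $R=\mathcal O[G]$, with the tautological Galois action. Since $\mathfrak p$ splits completely in $F$, localization followed by $e$ gives maps
$$H^1(T\otimes R)\to R,\qquad H^1(V\otimes\nu)\to K_{\mathfrak p}(\nu),$$
again denoted by $e$. The kernel of the second is $H^1_f(K,V\otimes\nu)$, because $H^1(K_v,V\otimes\nu)=0$ for $v\nmid p$.

Let $\Gamma\cong\mathbb Z_p^2$ be the Galois group of the $\mathbb Z_p^2$-extension of $K$. Put
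$$\Lambda=\mathcal O[[\Gamma\times G]],\qquad \Lambda_\nu=\mathcal O[\nu][[\Gamma]],\qquad \mathbf T=T\otimes_{\mathcal O}\Lambda,\qquad\mathbf T_\nu=\mathbf T\otimes_{\Lambda,\nu}\Lambda_\nu .$$
The element $\mathrm{Fr}_{\mathfrak a}-1$ acts on $\mathbf T$ by a scalar $t\in\mathcal O[[\Gamma]]$. Its image in $R$ is the constant $t_0=\psi(\mathfrak a)-1\ne0$.

Let $z\in H^1(\mathbf T)$ be the twist, by a fixed basis of $T(-1)$, of the system of elliptic units $({}_{\mathfrak a}z_{p^m\mathfrak f\ell})_m$ of [Ka, §15.5]. Under this twist the smoothing factor $\mathrm N\mathfrak a-\sigma_{\mathfrak a}$ becomes a unit multiple of $t$. We use three known properties of $z$.

**Theorem 3.1.**

(a) (Main conjecture: [Ru], [JLK, Theorem 5.2 and §7.2].) *For each $\nu$, the $\Lambda_\nu$-module $H^1(\mathbf T_\nu)$ has rank one, and $H^1(\mathbf T_\nu)/\Lambda_\nu z$ and $H^2(\mathbf T_\nu)$ are torsion. The fractional ideal*
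$$\mathfrak u_\nu=\operatorname{char}\big(H^1(\mathbf T_\nu)/\Lambda_\nu z\big)\cdot\big(t\operatorname{char}H^2(\mathbf T_\nu)\big)^{-1}$$
*becomes trivial after inverting $p$.*

(b) (Norm relation: [JLK, §3.2].) *If $F\neq K$, the image of $z$ in $H^1(\mathbf T_1)$ is $P_\ell$ times the class for $F=K$. Here $P_\ell\neq0$ is the scalar by which $1-\mathrm{Fr}_\ell$ acts on $\mathbf T_1(-1)$.*

(c) (Explicit reciprocity law: [Ka, Proposition 15.9].) *There is $\Omega\in\mathbb C^\times$, independent of $F$, with the following property. The image $\Theta\in R$ of $z$ under $H^1(\mathbf T)\to H^1(T\otimes R)\xrightarrow{e}R$ satisfies*
$$\Theta(\nu)=L_\Sigma(\psi\nu,1)/\Omega\qquad\text{for all }\nu .$$

In (c), our $\psi$ is Kato's $\bar\psi$, and we have absorbed $t_0$ and the normalization of $e$ into $\Omega$.

We now express $\Theta$ as a determinant. For a $d\times(d+1)$ matrix $\beta$, let $\delta\in\ker\beta$ be its vector of signed maximal minors. Thus $\lambda(\delta)=\det\binom{\beta}{\lambda}$ for every row vector $\lambda$.

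**Proposition 3.2.** *There are a matrix $\beta:R^{d+1}\to R^d$ and an element $u\in R\cap R[1/p]^\times$ with the following properties.*

(i) *Let $D$ be a quotient of $R$ or one of the fields $K_{\mathfrak p}(\nu)$. There is an exact sequence, natural in $D$,*
$$D[t_0]\to\ker(\beta\otimes D)\to H^1(T\otimes D)\to D/t_0 .$$

(ii) *We have $\Theta=u\,e(\delta)$, and $v_p(u(1))$ is independent of $F$.*

*Proof.* **The matrix.** The complex $R\Gamma(G_\Sigma,\mathbf T)$ is perfect and commutes with change of coefficients [Ne1, Chapters 3–4]. Let $C$ be the mapping fibre of restriction along $\hat{\mathbb Z}\to G_\Sigma$, $1\mapsto\mathrm{Fr}_{\mathfrak a}$:
$$C\to R\Gamma(G_\Sigma,\mathbf T)\to R\Gamma(\hat{\mathbb Z},\mathbf T)=[\Lambda\xrightarrow{t}\Lambda].$$
Modulo the maximal ideal of $\Lambda$, the complex $C$ has cohomology only in degrees $1$ and $2$. This is because restriction is injective on $H^0$ and $\operatorname{cd}_pG_\Sigma\le2$, the field $K$ being totally imaginary. By Tate's Euler characteristic formula,
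$$C\simeq[\Lambda^{d+1}\xrightarrow{\ \boldsymbol\beta\ }\Lambda^d]\qquad\text{in degrees }1,2 .$$
Let $\boldsymbol\delta$ be the vector of minors of $\boldsymbol\beta$, and put $\beta=\boldsymbol\beta\otimes_\Lambda R$. The long exact sequence gives (i).

**Comparison of $z$ and $\boldsymbol\delta$.** Over $\Lambda_\nu$, the long exact sequence reads
$$0\to\ker\boldsymbol\beta_\nu\to H^1(\mathbf T_\nu)\to\Lambda_\nu/t\to\operatorname{coker}\boldsymbol\beta_\nu\to H^2(\mathbf T_\nu)\to0 .$$
The same sequence over $\Lambda$ shows that $tz\in\ker\boldsymbol\beta$. Elementary divisors at each height one prime give
$$\operatorname{char}(\ker\boldsymbol\beta_\nu/\Lambda_\nu\boldsymbol\delta)=\operatorname{char}(\operatorname{coker}\boldsymbol\beta_\nu).$$
Hence $\operatorname{char}(H^1(\mathbf T_\nu)/\Lambda_\nu\boldsymbol\delta)=t\operatorname{char}H^2(\mathbf T_\nu)$.

The ring $\Lambda[1/p]$ is a product of rings $\Lambda_\nu[1/p]$. So Theorem 3.1(a) gives
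$$tz=\mathbf u\,t\boldsymbol\delta\quad\text{in }\Lambda[1/p]^{d+1},\tag{3.1}$$
where $\mathbf u\in\Lambda[1/p]^\times$ and the $\nu$-component of $\mathbf u$ generates $\mathfrak u_\nu$.

The ideal $\mathfrak u_1$ does not depend on $F$. Indeed, by the localization sequence, adding $\ell$ to $\Sigma$ leaves $H^1(\mathbf T_1)$ unchanged and multiplies $\operatorname{char}H^2(\mathbf T_1)$ by $P_\ell$. By Theorem 3.1(b), it multiplies $z$ by the same factor.

**Integrality of $\mathbf u$.** Since $\bar{\mathfrak p}=\mathfrak p$, the group $E[\mathfrak p]$ of order $p$ is stable under $G_{\mathbb Q}$. So $K'=K(E[\mathfrak p],\mu_p)$ is abelian over $\mathbb Q$, and its degree over $K$ is prime to $p$.

Let $K'_m$ be the layers of the cyclotomic $\mathbb Z_p$-extension of $K'$. By Kummer theory, the dimension of $H^2(\mathcal O_{K'_m}[1/\Sigma],\mu_p)$ is at most the $p$-rank of the class group of $K'_m$ plus the number of primes above $\Sigma$. The first term is bounded in $m$ by Ferrero–Washington [FeW]. The second is bounded in $m$ because primes are finitely decomposed in this tower.

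Let $\Gamma^{\rm cyc}$ be the cyclotomic quotient of $\Gamma$. By Shapiro's lemma, $H^2(T\otimes\mathbb F_p[[\Gamma^{\rm cyc}]])$ is therefore finite. Also $t\neq0$ in $\mathbb F_p[[\Gamma^{\rm cyc}]]$. Thus $\boldsymbol\beta$ has rank $d$ over this ring, and some coordinate of $t\boldsymbol\delta$ has nonzero image in $\mathbb F_p[[\Gamma]]$.

That coordinate is a nonzerodivisor in
$$\Lambda/\varpi=\mathbb F_p[[\Gamma]][\sigma-1]/(\sigma-1)^{p^n}.$$
Its product with $\mathbf u$ lies in $\Lambda$ by (3.1), so $\mathbf u\in\Lambda$.

Let $u$ be the image of $\mathbf u$ in $R$. Specializing (3.1) to $R$, applying $e$ and cancelling $t_0$ gives (ii). ∎

**Corollary 3.3.** *For every character $\nu$ of $G$, we have $L(\psi\nu,1)\ne0$ if and only if $H^1_f(K,V\otimes\nu)=0$.*

*Proof.* Take $D=K_{\mathfrak p}(\nu)$, so that $\ker(\beta\otimes D)=H^1(V\otimes\nu)$. Extend $e$ to a linear form $\lambda$ on $D^{d+1}$. The square matrix $\binom\beta\lambda$ has kernel $H^1_f(K,V\otimes\nu)$ and determinant $\Theta(\nu)/u(\nu)$. ∎

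Taking $F=K$ and using (2.1) proves Theorem 1 for $r=0$.

## 4. The derivative of $\Theta$ in corank one

Suppose $r_p(E)=1$. Then $\Theta(1)=0$ by Corollary 3.3. Choose $s\in\varprojlim_m\mathrm{Sel}_{p^m}(E/\mathbb Q)$ of infinite order.

**Proposition 4.1.** *Along any sequence of admissible pairs that detects $s$, the element $\partial\Theta\in\mathcal O/p^n$ divides a fixed power of $p$.*

*Proof.* Let $D=(\mathcal O/p^n)[\epsilon]/(\epsilon^2)$, viewed as a quotient of $R$ by $\sigma\mapsto1+\epsilon$. The image of $\Theta$ in $D$ is $\epsilon\,\partial\Theta$. Both $\mathcal O/p^n$ and $D$ are self-injective rings.

Extend $e\bmod p^n$ from $H^1(K_{\mathfrak p},T)/p^n$ to a linear map
$$e_n:H^1(K_{\mathfrak p},E[p^n])\to\mathcal O/p^n .$$
It induces a $D$-linear form on $H^1(T\otimes D)$, and hence on $\ker(\beta\otimes D)$. Extend this to a form $\lambda$ on $D^{d+1}$, and put $\Phi=\binom\beta\lambda$. By Proposition 3.2,
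$$\epsilon\,\partial\Theta=u\det\Phi .\tag{4.1}$$
We will determine $\ker\Phi$ up to bounded error.

**Step 1: classes modulo $\epsilon$.** Let $\mathcal S\subset H^1(E[p^n])$ be the kernel of $e_n\circ\mathrm{loc}_{\mathfrak p}$. It contains $\mathrm{Sel}_{p^n}(E/K)$, and in particular $s_n=s\bmod p^n$. We claim that $\#\mathcal S\ll p^{2n}$.

The Kummer image has index at most $\#H^2(K_{\mathfrak p},T)<\infty$ in $\ker e_n$. For $v\mid\mathfrak f$ with $v\neq\mathfrak p$, the group $H^1(K_v,E[p^n])$ has bounded order. So the subgroup $\mathcal S'\subset\mathcal S$ of classes satisfying the Kummer condition at every $v\ne\ell$ has bounded index.

For $x\in\mathcal S'$, global reciprocity shows that $\mathrm{loc}_\ell x$ is orthogonal to $\mathcal O\,\mathrm{loc}_\ell s_n$ under the local Tate pairing. The latter has bounded index in $H^1_{\rm ur}(K_\ell,E[p^n])$, which is its own orthogonal complement. Hence $\mathrm{Sel}_{p^n}(E/K)$ has bounded index in $\mathcal S'$. Finally, $\#\mathrm{Sel}_{p^n}(E/K)\ll p^{2n}$ by (2.1). This proves the claim.

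Let $\varphi\in G_{K_\ell}$ be a lift of Frobenius that is trivial on $F$. Since the sequence detects $s$, we have $\#\mathcal O s_n(\varphi)\gg p^{2n}$. The claim then gives
$$[\mathcal S:\mathcal Os_n]=O(1),\qquad\#\{x\in\mathcal S:x(\varphi)=0\}=O(1).\tag{4.2}$$

**Step 2: a class that lifts to $T\otimes D$ vanishes at $\varphi$.** A cocycle $x:G_{K_\ell}\to T\otimes D$ factors through the tame quotient. Lift $\sigma$ to tame inertia, so that $\varphi\sigma=\sigma^{\ell^2}\varphi$. On $T\otimes D$, the element $\varphi$ acts trivially and $\sigma$ acts by $1+\epsilon$. Since $\ell^2\equiv1\pmod{2p^n}$, the sum $1+\sigma+\dots+\sigma^{\ell^2-1}$ acts as $1$. Evaluating $x$ on the relation gives
$$x(\varphi)+x(\sigma)=x(\sigma)+(1+\epsilon)x(\varphi).$$
So $\epsilon\,x(\varphi)=0$, which means $x(\varphi)\equiv0\pmod\epsilon$.

**Step 3: the determinant.** By Proposition 3.2(i), the map $\ker\Phi\to H^1(T\otimes D)$ has bounded kernel. Let $Z$ be its image, and consider the exact sequence
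$$H^1(E[p^n])\xrightarrow{\ \epsilon\ }H^1(T\otimes D)\to H^1(E[p^n]).$$
By Step 2, the image of $Z$ on the right lies in $\{x\in\mathcal S:x(\varphi)=0\}$. The kernel of $Z\to H^1(E[p^n])$ lies in $\epsilon\mathcal S$. By (4.2), $Z\cap\epsilon\,\mathcal Os_n$ has bounded index in $Z$.

Thus $\ker\Phi$ has a filtration in which one graded piece has the form $D/(\epsilon,\varpi^j)$, and the others are boundedly many copies of $D/(\epsilon,\varpi)$. The same holds for its dual $\operatorname{Hom}_D(\ker\Phi,D)=\operatorname{coker}\Phi^{\rm t}$.

The Fitting ideal of this cokernel is $(\det\Phi)$, and it contains the product of the Fitting ideals of the graded pieces. So $\varpi^a\epsilon\in(\det\Phi)$ for a bounded $a$. Multiplying by $u$ and using (4.1), we find that $\partial\Theta$ divides $\varpi^au(1)$ in $\mathcal O/p^n$. The valuation of $u(1)$ is constant, so the proposition follows. ∎

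**Corollary 4.2.** *If $r_p(E)=1$, then $w(E)=-1$.*

*Proof.* Otherwise $\Theta(\nu)=0$ for all $\nu\ne1$ by Lemma 2.1, so $\Theta=0$. This contradicts Lemma 2.2 and Proposition 4.1 for large $n$. ∎

## 5. Heegner points

### The Gross–Zagier formula

Let $A/\mathbb Q$ be an abelian variety attached to a newform of weight two with coefficient field $M\subset\mathbb C$, chosen so that $\operatorname{End}A=\mathcal O_M$. For a finite order character $\xi$ of $G_K$, let $L(A,\xi,s)$ be the $L$-function over $K$ of the Tate module of $A$ tensored over $M$ with $\xi$.

A polarization gives a Néron–Tate height, which extends to a positive definite Hermitian form on $A(\overline{\mathbb Q})\otimes_{\mathbb Z}\mathbb C$. Write $\|\cdot\|^2$ for its restriction to the direct summand $A(\overline{\mathbb Q})\otimes_{\mathcal O_M}\mathbb C$. We use the same notation for CM curves, with $\mathcal O_K$ in place of $\mathcal O_M$.

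Let $\chi$ be a finite order Hecke character of $K$ whose restriction to $\mathbb A_{\mathbb Q}^\times$ is inverse to the central character of the newform. Suppose $L(A,\chi,s)$ has sign $-1$. The local root numbers determine a quaternion algebra $\mathbb B\supset\mathbb A_K$ and a tower $X=\varprojlim X_U$ of projective Shimura curves over $\mathbb Q$. It has a CM point $P\in X(K^{\rm ab})$, on which the Galois group acts through translation by $\mathbb A_{K,f}^\times$.

Let $\pi_A$ be the $\mathbb Q$-span of the morphisms $X_U\to A$ over $\mathbb Q$ that kill the Hodge class. Then $\pi_A\otimes_M\mathbb C=\bigotimes_q\pi_q$ is the unitary representation of $\mathbb B_f^\times$ corresponding to the newform. For $f\in\pi_A$, put
$$P_\xi(f)=\int_{\mathrm{Gal}(K^{\rm ab}/K)}f(P)^\rho\otimes\xi(\rho)\,d\rho,$$
using the Haar measure of total mass one.

**Theorem 5.1** ([YZZ, Theorems 1.2 and 1.3]). *Let $f=\otimes f_q\in\pi_A$. Suppose $\xi$ agrees with $\chi$ on $\mathbb A_{\mathbb Q}^\times$ and $L(A,\xi,1)=0$. Then*
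$$\|P_\xi(f)\|^2=c_A\,L'(A,\xi,1)\prod_q\alpha_q(f_q,\xi_q),$$
*where*
$$\alpha_q(f_q,\xi_q)=\frac{c_q}{L_q(A,\xi,1)}\int_{K_q^\times/\mathbb Q_q^\times}(\pi_q(a)f_q,f_q)\,\xi_q(a)\,da .$$
*The nonzero constants $c_A$ and $c_q$ do not depend on $f$ or $\xi$. For all $q$ outside a fixed finite set, $\alpha_q=1$ when $f_q$ is the spherical unit vector and $\xi_q$ is unramified. Moreover, some $f$ has $\alpha_q(f_q,\chi_q)\neq0$ for every $q$.*

This is the formula of [YZZ] with the vector for $A^\vee$ obtained from $f$ by the polarization. The last assertion is the theorem of Tunnell and Saito.

### Points on a fixed curve of rank zero

Fix a CM curve $E_0$ with $L(E_0,1)\ne0$ and Hecke character $\psi_0$. By Corollary 3.3, both $E_0(K)$ and Ш$(E_0/K)[p^\infty]$ are finite.

From now on we give $E_0$ the *conjugate* action of $\mathcal O_K$, so that $\mathrm{Fr}_v$ acts on its Tate module by $\bar\psi_0(v)$. By Lemma 2.1,
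$$L(\bar\psi_0\nu,1)=L(\psi_0\nu^{-1},1)=0\qquad(\nu\ne1).\tag{5.1}$$

Let $k\subset\mathbb C$ be a number field containing $K$, with ring of integers $\mathfrak o$. For a point $x$ in an $\mathfrak o[G]$-module $\mathcal M$, put
$$x^\nu=\sum_{\rho\in G}\rho x\otimes\nu(\rho)\in\mathcal M\otimes_{\mathfrak o}\mathbb C .$$
Then $(gx)^\nu=g(\nu^{-1})\,x^\nu$ for $g\in\mathfrak o[G]$.

**Proposition 5.2.** *Let $E$ be a CM curve with $w(E)=-1$. Take $k$ sufficiently large and $N$ sufficiently divisible. There are a constant $c\ne0$, a point $y\in E(K)\otimes_{\mathcal O_K}\mathfrak o$, and for every admissible $F$ a point $y_F\in E_0(F)\otimes_{\mathcal O_K}\mathfrak o$ of trace zero, such that:*

(a) *$y=0$ if $L'(E,1)=0$, and $y$ has infinite order otherwise;*

(b) *$\|y_F^\nu\|^2=c\,\ell\,L(\psi\nu,1)\,L'(\bar\psi_0\nu,1)$ for all $\nu\ne1$;*

(c) *$\#(\mathfrak o\,\tilde y_F)\asymp\#\big(\mathfrak o\,\tfrac{\ell+1}{p^n}\,\tilde y\big)$.*

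*Proof.* **Step 1: a Rankin pair.** The character $\psi/\psi_0$ has finite order and is trivial on $\mathbb A_{\mathbb Q}^\times$. By Hilbert's Theorem 90, the map $a\mapsto a/\bar a$ embeds the compact group $\mathbb A_K^\times/K^\times\mathbb A_{\mathbb Q}^\times$ in the idele class group of $K$. Extending a character from its image, we find a Hecke character $\chi$ with
$$\chi(v)/\chi(\bar v)=\psi(v)/\psi_0(v).$$
After twisting by a power of the norm, $\chi$ has finite order.

Let $A$ be attached to the theta series of $\phi=\psi\chi^{-1}$. Its central character is $\chi^{-1}|_{\mathbb A_{\mathbb Q}^\times}$. On the Tate module of $A$ twisted by $\chi$, the eigenvalues of $\mathrm{Fr}_v$ are
$$\phi(v)\chi(v)=\psi(v),\qquad \phi(\bar v)\chi(v)=\bar\psi_0(v).$$
Therefore
$$L(A,\chi\nu,s)=L(\psi\nu,s)\,L(\bar\psi_0\nu,s).\tag{5.2}$$
For $\nu=1$ the sign is $-1$, so Theorem 5.1 applies.

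Let $k$ contain $M$ and the values of $\chi$. Let $B/K$ be the twist by $\chi$ of the abelian variety $A\otimes_{\mathcal O_M}\mathfrak o$. Thus $B(\overline{\mathbb Q})=A(\overline{\mathbb Q})\otimes_{\mathcal O_M}\mathfrak o$, with $\rho\in G_K$ acting by $\rho\otimes\chi(\rho)$. By the eigenvalue computation and Faltings's isogeny theorem, there is an $\mathfrak o$-linear isogeny over $K$
$$j:B\to(E\otimes_{\mathcal O_K}\mathfrak o)\times(E_0\otimes_{\mathcal O_K}\mathfrak o).$$

**Step 2: the points.** Choose $f$ with $\prod_q\alpha_q(f_q,\chi_q)\neq0$, scaled to be a morphism $f:X_U\to A$, where $U=\prod U_q$. Take $N$ so divisible that:

* $U$ contains the elements of $\hat{\mathcal O}_K^\times$ congruent to $1$ modulo $N$;
* $\chi$ factors through the ray class field $H$ of modulus $N$;
* for $q\nmid N$, we have $\mathcal O_{K,q}^\times\subset U_q\cong GL_2(\mathbb Z_q)$, and $\alpha_q(f_q,\xi_q)=1$ for unramified $\xi_q$.

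The image $x$ of $P$ in $X_U$ is then defined over $H$.

Let $x_\ell\in X_U$ be the image of the translate of $P$ by $g_\ell=\operatorname{diag}(\ell,1)\in GL_2(\mathbb Q_\ell)$. Put $f'=\pi(g_\ell)f$, so that $f'(P)=f(x_\ell)$. The group
$$\Delta=\mathcal O_{K,\ell}^\times/(\mathbb Z_\ell+\ell\mathcal O_{K,\ell})^\times$$
has order $\ell+1$. It acts simply transitively on $U_\ell g_\ell U_\ell/U_\ell\cong\mathbb P^1(\mathbb F_\ell)$.

By the reciprocity law for $P$, the point $x_\ell$ is defined over an abelian extension $H_\ell\supset HF$ of $K$ in which $\mathrm{Gal}(H_\ell/H)=\Delta$ is the inertia group at $\ell$. The $\Delta$-conjugates of $x_\ell$ form the Hecke divisor $\mathsf T_\ell(x)$. Note that $\mathsf T_\ell f=0$ in $\pi_A$, because $\ell$ is inert in $K$. Put
$$Y=\sum_{\rho\in\mathrm{Gal}(H/K)}f(x)^\rho\otimes\chi(\rho)\in B(K),\qquad Y_F=\sum_{\rho\in\mathrm{Gal}(H_\ell/F)}f(x_\ell)^\rho\otimes\chi(\rho)\in B(F).$$

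**Step 3: heights.** After tensoring with $\mathbb C$, we have
$$Y=[H:K]\,P_\chi(f),\qquad Y_F^\nu=(\ell+1)[H:K]\,P_{\chi\nu}(f').$$
So Theorem 5.1 gives
$$\|Y\|^2=c'\,L'(E,1)\,L(E_0,1),\qquad c'=[H:K]^2\,c_A\prod_q\alpha_q(f_q,\chi_q)\neq0.\tag{5.3}$$

Let $\nu\ne1$. Replacing $(f,\chi)$ by $(f',\chi\nu)$ changes only the factor $\alpha_\ell$. Indeed, $\nu_q=1$ for $q\mid N$, and $\nu_q$ is unramified for $q\neq\ell$.

To compute $\alpha_\ell$, consider the $\ell+1$ unit vectors $\pi_\ell(a)f'_\ell$ with $a\in\Delta$. Their sum is $\mathsf T_\ell f_\ell=0$. The group $U_\ell$ permutes them doubly transitively, so any two of them have inner product $-1/\ell$. The character $\chi_\ell$ is unramified and $\nu_\ell$ is nontrivial on $\Delta$. Hence the mean value of the integrand defining $\alpha_\ell(f'_\ell,\chi_\ell\nu_\ell)$ is
$$\frac1{\ell+1}\Big(1-\frac1\ell\sum_{a\ne1}\nu_\ell(a)\Big)=\frac1\ell .$$
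For $(f_\ell,\chi_\ell)$ the integrand is $1$. Also $L_\ell(A,\chi,1)=(1+1/\ell)^{-2}$ and $L_\ell(A,\chi\nu,1)=1$. Therefore $\alpha_\ell(f'_\ell,\chi_\ell\nu_\ell)=\ell/(\ell+1)^2$.

Using (5.1) and (5.2), we obtain
$$\|Y_F^\nu\|^2=c'\,\ell\,L(\psi\nu,1)\,L'(\bar\psi_0\nu,1)\qquad(\nu\ne1).\tag{5.4}$$
For the trivial character, $Y_F^1=0$ because $\mathsf T_\ell f=0$.

**Step 4: the components.** The $E_0$-component of $jY$ is torsion, since $E_0(K)$ is finite.

We claim that the $E$-component of $jY_F$ is torsion. It suffices to show that its $\nu$-part vanishes for every $\nu$.

* If $\nu=1$ or $L(\psi\nu,1)=0$, then $Y_F^\nu=0$ by Step 3.
* Otherwise $H^1_f(K,V\otimes\nu)=0$ by Corollary 3.3. The Kummer map then shows that $(E(F)\otimes_{\mathcal O_K}\mathbb C(\nu))^G=0$.

This proves the claim.

Since $F$ embeds in $K_{\mathfrak p}$, one fixed integer kills the torsion in $E(F)$ and $E_0(F)$ for all admissible $F$. Multiply $j$ by that integer. Then
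$$jY=(y,0),\qquad jY_F=(0,y_F),\qquad \operatorname{Tr}_{F/K}y_F=0,$$
and (a) follows from (5.3).

The map $E_0(\overline{\mathbb Q})\otimes_{\mathcal O_K}\mathbb C\to A(\overline{\mathbb Q})\otimes_{\mathcal O_M}\mathbb C$ given by $j^{-1}$ is induced by some $i\in\operatorname{Hom}_{\overline{\mathbb Q}}(E_0,A)\otimes\mathbb C$. Let $i^\dagger$ be its adjoint for the polarizations. Then $i^\dagger i\in K\otimes\mathbb C$ acts on the source by a scalar. So $i$ multiplies heights by a fixed nonzero constant, and (b) follows from (5.4).

**Step 5: reduction modulo $\ell$.** Both $X_U$ and $A$ have good reduction at $\ell$. Since $\ell\equiv-1\pmod N$, the central element $\ell\in\mathbb Q_\ell^\times$ lies in $\mathbb Q^\times U$ and acts trivially on $X_U$. The Eichler–Shimura relation therefore says that $\mathsf T_\ell$ reduces to the sum of the $\ell$-power Frobenius $\mathrm{Fr}$ and its transpose.

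Fix a prime of $H_\ell$ above $\ell$, and let $\rho\in\mathrm{Gal}(H_\ell/K)$. The points of $\mathsf T_\ell(x^\rho)$ are conjugate under inertia, so they have the same reduction. One of them reduces to $\mathrm{Fr}(\widetilde{x^\rho})$. Hence
$$\widetilde{x_\ell^\rho}=\mathrm{Fr}\big(\widetilde{x^\rho}\big);$$
compare [Gr, Proposition 3.7] and [Ne2, §4].

The map $\mathrm{Gal}(H_\ell/F)\to\mathrm{Gal}(H/K)$ is onto, with fibres of size $(\ell+1)/p^n$. Summing, we get
$$\tilde Y_F=\tfrac{\ell+1}{p^n}\,\mathrm{Fr}(\tilde Y)\qquad\text{in }\tilde A(\overline{\mathbb F}_\ell)\otimes_{\mathcal O_M}\mathfrak o .$$
Here $\mathrm{Fr}$ is an $\mathfrak o$-linear bijection, and the reduction of $j$ has kernel of order at most $\deg j$. This gives (c). ∎

## 6. Proof of Theorem 1 for $r=1$

Let $E_1=E$ have $r_p(E_1)=1$. By Corollary 4.2, $w(E_1)=-1$. Suppose, for a contradiction, that $L'(E_1,1)=0$.

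By [BFH], $E$ has quadratic twists $E_0$ and $E_2$ of analytic ranks $0$ and $1$. By [GZ, Ko], $E_2(\mathbb Q)$ has rank one. Fix a point $Q\in E_2(\mathbb Q)$ of infinite order.

Choose $k$ and $N$ so that §3 and Proposition 5.2 apply to both $E_1$ and $E_2$, with the same $E_0$. By Lemma 2.2, choose a sequence of admissible pairs that detects both a Selmer class of infinite order for $E_1$ and the Kummer class of $Q$.

For $i=1,2$, write $\psi_i,\Omega_i,\Theta_i,c_i$ for the objects attached to $E_i$. Write
$$y_1,y_2\in\mathcal M:=E_0(F)\otimes_{\mathcal O_K}\mathfrak o$$
for the two points $y_F$ of Proposition 5.2. Note that $\Theta_1(1)=\Theta_2(1)=0$.

**Step 1: the two reductions.** Since $\ell$ is totally ramified in $F$, reduction factors through the coinvariants $\mathcal M_G$. The points $y_i$ have trace zero, so $p^n\tilde y_i=0$.

By Proposition 5.2(a) and (c), $\tilde y_1$ has bounded order.

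For $E_2$, the point $y$ spans the line $E_2(K)\otimes_{\mathcal O_K}k$, so $\mathfrak o y$ contains a fixed nonzero multiple of $Q$. The sequence detects $Q$, so (2.2) and Proposition 5.2(c) give
$$\#(\mathfrak o\,\tilde y_2)\gg\#(\mathfrak o/p^n).\tag{6.1}$$
The annihilator of $\tilde y_2$ thus contains $p^n\mathfrak o$ with bounded index. Consequently, for $a\in\mathfrak o$,
$$a\tilde y_2\text{ has bounded order}\quad\Longrightarrow\quad a\in p^{\,n-O(1)}\mathfrak o.\tag{6.2}$$

**Step 2: $y_2$ almost generates $\mathcal M$.** The trace maps $E_0(F)_G$ to the finite group $E_0(K)$. Since $G$ is cyclic, its kernel is isomorphic to
$$H^1(G,E_0(F))\subset H^1(K,E_0)[p^n].$$
These classes are locally trivial at every $v\ne\ell$. Indeed, either $v$ splits completely in $F$, or $v$ is unramified in $F$ and $E_0$ has good reduction at $v$.

At $\ell$, local duality gives $\#H^1(K_\ell,E_0)[p^n]=\#(E_0(K_\ell)/p^n)=p^{2n}$. Since Ш$(E_0/K)[p^\infty]$ is finite, we obtain $\#E_0(F)_G\ll p^{2n}$. Hence $\#\mathcal M_G\ll\#(\mathfrak o/p^n)$.

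By (6.1), the module $\mathcal M/\mathfrak o[G]y_2$ therefore has coinvariants of bounded order. Its Fitting ideal over $\mathfrak o[G]$ annihilates it. Under augmentation this ideal maps onto the Fitting ideal of the coinvariants, which contains their order. So there are $g,h\in\mathfrak o[G]$ such that
$$gy_1=hy_2,\qquad g(1)\text{ divides a bounded positive integer}.\tag{6.3}$$

**Step 3: discarding the characters at which $y_2$ vanishes.** Let $m(X)$ be the minimal polynomial of $\sigma$ on $k[G]y_2\subset\mathcal M\otimes\mathbb Q$. Since $y_2$ has trace zero,
$$m(X)\,b(X)=1+X+\dots+X^{p^n-1}$$
with $m,b\in\mathfrak o[X]$ monic. The roots of $b$ are the numbers $\nu(\sigma)^{-1}$ with $\nu\ne1$ and $y_2^\nu=0$.

The point $m(\sigma)y_2$ is torsion. It has bounded order, because $F$ embeds in $K_{\mathfrak p}$. So $m(1)\in p^{\,n-O(1)}\mathfrak o$ by (6.2). As $m(1)b(1)=p^n$, the element $b(1)$ divides a bounded power of $p$.

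Multiply $g$ and $h$ by $b(\sigma)$. This preserves (6.3) and ensures that
$$g(\nu^{-1})=h(\nu^{-1})=0\qquad\text{whenever }\nu\ne1\text{ and }y_2^\nu=0.\tag{6.4}$$
Reducing (6.3) modulo $\ell$ gives $h(1)\tilde y_2=g(1)\tilde y_1$, which has bounded order. By (6.2),
$$h(1)\in p^{\,n-O(1)}\mathfrak o.\tag{6.5}$$

**Step 4: comparing heights.** For $g=\sum a_\rho\rho$, put
$$g^*=\Big(\sum a_\rho\rho^{-1}\Big)\Big(\sum\bar a_\rho\rho\Big).$$
Its coefficients are algebraic integers, and $g^*(\nu)=|g(\nu^{-1})|^2$. Define $h^*$ in the same way. Let $\kappa=c_2\Omega_2/(c_1\Omega_1)$, a nonzero constant independent of $n$. We claim that
$$g^*\,\Theta_1=\kappa\,h^*\,\Theta_2\qquad\text{in }\mathbb C[G].\tag{6.6}$$

It suffices to check this at each character $\nu$. Both sides vanish at $\nu=1$. By (6.4), both also vanish if $\nu\neq1$ and $y_2^\nu=0$. For the remaining $\nu$, take the height of the $\nu$-part of (6.3). Proposition 5.2(b) gives
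$$|g(\nu^{-1})|^2\,c_1\,\ell\,L(\psi_1\nu,1)\,L'(\bar\psi_0\nu,1)=|h(\nu^{-1})|^2\,c_2\,\ell\,L(\psi_2\nu,1)\,L'(\bar\psi_0\nu,1).$$
The common factor $L'(\bar\psi_0\nu,1)$ is nonzero because $y_2^\nu\ne0$. Cancelling it proves (6.6).

**Step 5: the contradiction.** Fix $a\ge0$ with $v_p(p^a\kappa)\ge0$. Multiply (6.6) by $p^a$ and apply $\partial$. Since $\Theta_1(1)=\Theta_2(1)=0$, we get
$$p^a\,|g(1)|^2\,\partial\Theta_1=p^a\kappa\,|h(1)|^2\,\partial\Theta_2\qquad\text{in }\overline{\mathbb Z}_p/p^n .$$
By (6.3) and Proposition 4.1, the left side divides a fixed power of $p$. By (6.5), the right side is divisible by $p^{\,n-O(1)}$. This is impossible for large $n$.

Hence $L'(E,1)\ne0$. Since $L(E,1)=0$, we conclude that $\operatorname{ord}_{s=1}L(E,s)=1$. Together with §3, this proves Theorem 1. ∎

## References

[BD] M. Bertolini, H. Darmon, *Euler systems and Jochnowitz congruences*, Amer. J. Math. 121 (1999).

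[BDP] M. Bertolini, H. Darmon, K. Prasanna, *$p$-adic Rankin $L$-series and rational points on CM elliptic curves*, Pacific J. Math. 260 (2012).

[BFH] D. Bump, S. Friedberg, J. Hoffstein, *Nonvanishing theorems for $L$-functions of modular forms and their derivatives*, Invent. Math. 102 (1990).

[BG] D. Burns, C. Greither, *On the equivariant Tamagawa number conjecture for Tate motives*, Invent. Math. 153 (2003).

[BK] S. Bloch, K. Kato, *$L$-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, Birkhäuser, 1990.

[BS] D. Burns, T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems*, Int. Math. Res. Not. (2021).

[BT1] A. Burungale, Y. Tian, *$p$-converse to a theorem of Gross–Zagier, Kolyvagin and Rubin*, Invent. Math. 220 (2020).

[BT2] A. Burungale, Y. Tian, *A rank zero $p$-converse to a theorem of Gross–Zagier, Kolyvagin and Rubin*, arXiv:2506.03465.

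[BT3] A. Burungale, Y. Tian, *A proof of Sylvester's conjecture*, arXiv:2609.14893.

[BT4] A. Burungale, Y. Tian, *Notes on the $p$-converse to the Gross–Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI*, arXiv:2612.09147.

[FeW] B. Ferrero, L. Washington, *The Iwasawa invariant $\mu_p$ vanishes for abelian number fields*, Ann. of Math. 109 (1979).

[FQ] A. Fröhlich, J. Queyrut, *On the functional equation of the Artin $L$-function for characters of real representations*, Invent. Math. 20 (1973).

[FW] Y. Fan, X. Wan, *$p$-adic Waldspurger formula for non-split primes and converse of Gross–Zagier and Kolyvagin theorem*, arXiv:2304.09806.

[Gr] B. Gross, *Kolyvagin's work on modular elliptic curves*, in: $L$-functions and Arithmetic, Cambridge Univ. Press, 1991.

[GZ] B. Gross, D. Zagier, *Heegner points and derivatives of $L$-series*, Invent. Math. 84 (1986).

[JLK] J. Johnson-Leung, G. Kings, *On the equivariant main conjecture for imaginary quadratic fields*, J. reine angew. Math. 653 (2011); arXiv:0804.2828.

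[Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).

[Ko] V. Kolyvagin, *Euler systems*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[Kr] D. Kriz, *Supersingular main conjectures, Sylvester's conjecture and Goldfeld's conjecture*, arXiv:2002.04767.

[Ku] M. Kurihara, *The structure of Selmer groups of elliptic curves and modular symbols*, in: Iwasawa Theory 2012, Springer, 2014.

[MT] B. Mazur, J. Tate, *Refined conjectures of the "Birch and Swinnerton-Dyer type"*, Duke Math. J. 54 (1987).

[Ne1] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[Ne2] J. Nekovář, *The Euler system method for CM points on Shimura curves*, in: $L$-functions and Galois Representations, Cambridge Univ. Press, 2007.

[OA] OpenAI, *The Selmer converse for elliptic curves at every prime*, and *Goldfeld's analytic density conjecture and the 2-converse for elliptic curves*, preprints, September 2026, github.com/openai/math.

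[Ru] K. Rubin, *The "main conjectures" of Iwasawa theory for imaginary quadratic fields*, Invent. Math. 103 (1991).

[YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184, Princeton Univ. Press, 2013.
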